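\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage{amssymb,mathtools,enumitem,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\ba}{\boldsymbol{\alpha}}
\newcommand{\bb}{\boldsymbol{\beta}}
\newcommand{\bs}{\boldsymbol{\sigma}}
\newcommand{\mm}{\mathfrak m}
\newcommand{\D}{\mathcal D}
\newcommand{\one}{\mathbf 1}
\newcommand{\hr}{\hookrightarrow}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\cf}{cf}

\begin{document}

\title[Spaces $C(K,X)$ over Products of Ordinal Intervals]{The Classification of Spaces $C(K,X)$ over Finite Products of Ordinal Intervals}
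\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the spaces $C([0,\alpha_1]\times\cdots\times[0,\alpha_n])$ up to isomorphism, for arbitrary ordinals, and determine when one of them embeds into another. This solves a problem of Candido.

The isomorphic classification extends to vector-valued functions. Let $X$ and $Y$ be nonzero Banach spaces containing no copy of $C([0,\omega_1])$, and let $\alpha_1\geq\dots\geq\alpha_n$ and $\beta_1\geq\dots\geq\beta_m$ be uncountable ordinals. We prove that
\[
C\Big(\prod_{i\leq n}[0,\alpha_i],X\Big)\sim C\Big(\prod_{j\leq m}[0,\beta_j],Y\Big)
\]
if and only if $n=m$, $\alpha_i^\omega=\beta_i^\omega$ for every $i$, and $c_0(\mm(\ba),X)\sim c_0(\mm(\bb),Y)$, where $\mm(\ba)$ and $\mm(\bb)$ are explicit cardinals. Neither the Mazur property nor the Gelfand--Phillips property is required. As a consequence, the Alspach--Galego classification of certain spaces of compact operators holds in $\mathrm{ZFC}$.
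\end{abstract}

\maketitle

\section{Introduction}

Bessaga and Pe{\l}czy\'nski \cite{BP} proved that, for countably infinite ordinals, $C([0,\alpha])\sim C([0,\beta])$ if and only if $\alpha^\omega=\beta^\omega$. Semadeni \cite{Se2} found that this criterion fails at $\omega_1$, since $C([0,\omega_1])$ is not isomorphic to $C([0,\omega_1 2])$. The uncountable case was settled by Kislyakov \cite{Kislyakov} and by Gul'ko and Os'kin \cite{GO}. Besides $\alpha^\omega$ there is exactly one further invariant, a cardinal $\mu(\alpha)$. If $\lambda=|\alpha|$ is regular and $\alpha=\lambda\alpha'+\delta$ with $\delta<\lambda$, then $\mu(\alpha)=|\alpha'|$. If $\lambda$ is singular, then $\mu(\alpha)=\lambda$.

Galego \cite{Galego} classified the spaces $C([0,\alpha],X)$, with $\alpha$ uncountable, when $X$ has the Mazur property and contains no copy of $c_0(\omega_1)$; see also \cite[Theorem~2.1]{AG}. For products, Korpalski \cite{Korpalski}, building on \cite{CandidoSquares}, showed that the number of factors of a given uncountable character in a finite product $K$ of compact lines is an isomorphic invariant of $C(K)$. Candido \cite[Theorem~6.11]{Candido} then proved that, for uncountable $\alpha$ and $\beta$,
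\begin{equation}\label{Eq:Powers}
C([0,\alpha]^n,X)\sim C([0,\beta]^n,X)
\quad\text{if and only if}\quad
C([0,\alpha])\sim C([0,\beta]),
\end{equation}
provided that $X$ has the Mazur and Gelfand--Phillips properties, contains no copy of $c_0$, and has pairwise non-isomorphic finite powers. He asked for the classification of $C([0,\alpha_1]\times\cdots\times[0,\alpha_n])$ when the ordinals may differ \cite[Problem~6.13]{Candido}.

We solve this problem, and do so for vector-valued functions. For a tuple $\ba=(\alpha_1,\dots,\alpha_n)$ of uncountable ordinals with $\alpha_1\geq\dots\geq\alpha_n$, put
\[
K_{\ba}=\prod_{i=1}^n[0,\alpha_i],\qquad
\mu(\ba)=\mu(\alpha_1)\cdots\mu(\alpha_n),\qquad
\mm(\ba)=r_1!\cdots r_k!\,\mu(\ba).
\]
Here $r_1,\dots,r_k$ are the sizes of the groups into which the entries of $\ba$ fall according to their cardinality. Our main result, Theorem~\ref{Thm:Main}, says that if $X$ and $Y$ are nonzero and contain no copy of $C([0,\omega_1])$, and $\bb=(\beta_1,\dots,\beta_m)$ is another such tuple, then
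\[
C(K_{\ba},X)\sim C(K_{\bb},Y)
\quad\text{if and only if}\quad
\begin{cases}
n=m,\\
\alpha_i^\omega=\beta_i^\omega\text{ for all }i\leq n,\\
c_0(\mm(\ba),X)\sim c_0(\mm(\bb),Y).
\end{cases}
\]
The hypothesis holds if the spaces have the Mazur property, and it also holds if they contain no copy of $c_0(\omega_1)$. It cannot be omitted. However, $\omega_1$ may be replaced by any uncountable regular cardinal not exceeding the ordinals involved. Hence the criterion is valid for \emph{all} nonzero $X$ and $Y$ as soon as the ordinals are large enough.

In the scalar case we obtain the classification of all finite products of ordinal intervals, countable factors included (Corollary~\ref{Cor:Scalar}), and a complete criterion for embeddability (Theorem~\ref{Thm:Embedding}). We also deduce that \eqref{Eq:Powers} holds whenever $X$ contains no copy of $c_0(\omega_1)$ and has pairwise non-isomorphic finite powers (Corollary~\ref{Cor:Rigid}). Finally, we answer a question of Alspach and Galego \cite[Problem~5.4]{AG} by removing the restriction on real-valued measurable cardinals from their classification theorem (Corollary~\ref{Cor:AG}).

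The proof has three ingredients. The first is a bidual assignment, in the sense of \cite{Candido}, whose derivative vanishes exactly on the spaces that do not contain $C([0,\kappa])$. Its iterates recover the space $c_0(\mm(\ba),X)$. Derivatives alone do not recover all the ordinals $\alpha_i^\omega$ (Remark~\ref{Rem:Blind}). For that purpose we use the second ingredient, an averaging argument over nested boxes. The third is the isomorphism
\[
C([0,\sigma]^r)\sim C\big(\{s\in[0,\sigma]^r:s_1\leq\dots\leq s_r\}\big)^{r!},
\]
valid for infinite $\sigma$. It shows that the factorials in the iterated derivatives are already present in the spaces themselves.

Section~\ref{Sec:Prelim} fixes notation and states the known results that we use. Section~\ref{Sec:Assignment} introduces the derivative, and Section~\ref{Sec:Derivatives} computes it for products of ordinal intervals. The second and third ingredients occupy Section~\ref{Sec:Cubes}. The classification theorems are proved in Section~\ref{Sec:Applications}.

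\section{Terminology and Preliminaries}\label{Sec:Prelim}

Banach spaces are real, and operators are bounded and linear. The notation $E\sim F$ means that $E$ and $F$ are isomorphic. The notation $E\hr F$ means that $F$ contains an isomorphic copy of $E$. We freely use the identifications
\[
C(K\times L,E)=C(K,C(L,E)),\qquad C(K,c_0(\Gamma,E))=c_0(\Gamma,C(K,E)).
\]
Since $C(K,E)=C(K)\widehat\otimes_\varepsilon E$, and injective tensor products preserve isomorphisms and embeddings \cite[Chapter~3]{Ryan}, isomorphisms and embeddings may be applied one factor at a time.

If $K$ is a scattered compact space, then $C(K,E)^*=\ell_1(K,E^*)$ and $C(K,E)^{**}=\ell_\infty(K,E^{**})$. We write $K^{(\xi)}$ for the $\xi$th Cantor--Bendixson derivative, and use three standard facts.
\begin{enumerate}[label=(C\arabic*)]
\item\label{C1} If $\xi$ is a limit ordinal and $K^{(\xi)}=\varnothing$, then $K^{(\eta)}=\varnothing$ for some $\eta<\xi$.
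\item\label{C2} If $K^{(\xi)}=\varnothing$, then $L^{(\xi)}=\varnothing$ for every continuous Hausdorff image $L$ of $K$.
\item\label{C3} The Cantor--Bendixson rank of a point of a finite product is the natural sum of the ranks of its coordinates. The largest rank in $[0,\omega^\xi]$ is $\xi$.
\end{enumerate}

A \emph{tuple} is a finite nonincreasing sequence of uncountable ordinals. The empty tuple is allowed; for it, $K_{\ba}$ is a point and $\mu(\ba)=\mm(\ba)=1$. Products formed entirely from cardinals such as $\mu(\cdot)$, $\mm(\cdot)$ and $|\cdot|$ are cardinal products. Endpoints of intervals and orders of derivatives are computed in ordinal arithmetic.

For an infinite ordinal $\alpha$, let $\sigma(\alpha)$ be the largest ordinal of the form $\omega^{\omega^\zeta}$ not exceeding $\alpha$. Then $|\alpha|\leq\sigma(\alpha)\leq\alpha<\sigma(\alpha)^\omega=\alpha^\omega$. In particular, $\alpha^\omega\leq\beta^\omega$ if and only if $\sigma(\alpha)\leq\sigma(\beta)$, and this implies $|\alpha|\leq|\beta|$. If $\kappa$ is an uncountable cardinal, then $\kappa=\omega^\kappa$. So the values of $\sigma$ that are at least $\kappa$ are the ordinals $\kappa^{\omega^\zeta}=\omega^{\omega^{\kappa+\zeta}}$.

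We need the following classical results.

\begin{theorem}\label{Thm:Known}
\leavevmode
\begin{enumerate}[label=\textnormal{(\alph*)}]
\item \textnormal{(Bessaga--Pe{\l}czy\'nski \cite{BP})} Let $\alpha,\beta$ be countably infinite ordinals. If $\alpha^\omega=\beta^\omega$, then $C([0,\alpha])\sim C([0,\beta])$. Moreover, $C([0,\alpha^\omega])\not\hr C([0,\alpha])$.
\item \textnormal{(Kislyakov \cite{Kislyakov}, Gul'ko--Os'kin \cite{GO})} Let $\alpha,\beta$ be uncountable ordinals. Then $C([0,\alpha])\sim C([0,\beta])$ if and only if $\alpha^\omega=\beta^\omega$ and $\mu(\alpha)=\mu(\beta)$.
\item \textnormal{(Rosenthal \cite[Theorem~3.4 and the remark after it]{Rosenthal})} If $\Gamma$ is infinite and $T:c_0(\Gamma)\to E$ satisfies $\inf_\gamma\|Te_\gamma\|>0$, then $c_0(\Gamma)\hr E$.
\end{enumerate}
\end{theorem}

We also record a well-known decomposition. If $\xi$ is an infinite ordinal and $\mu$ is a cardinal with $1\leq\mu\leq\xi$, then
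\begin{equation}\label{Eq:Blocks}
C([0,\xi\mu])\sim c_0(\mu,C([0,\xi])).
\end{equation}
Indeed, $\{\xi\eta:\eta\leq\mu\}$ is a retract of $[0,\xi\mu]$ homeomorphic to $[0,\mu]$. The functions vanishing on it form a $c_0$-sum of $\mu$ spaces isomorphic to $C([0,\xi])$. This sum absorbs $C([0,\mu])$: either $\mu$ is finite, or the sum is infinite and $C([0,\mu])$ is complemented in each summand.

\begin{lemma}\label{Lem:Normal}
For every uncountable ordinal $\alpha$,
\[
C([0,\alpha])\sim c_0\big(\mu(\alpha),C([0,\sigma(\alpha)])\big).
\]
\end{lemma}
\begin{proof}
Let $\lambda=|\alpha|$ and let $\beta$ be the ordinal product $\sigma(\alpha)\mu(\alpha)$. Since $\mu(\alpha)\leq\lambda\leq\sigma(\alpha)$, we have $\beta^\omega=\alpha^\omega$. If $\lambda$ is regular and $\sigma(\alpha)=\lambda$, then $\mu(\beta)=\mu(\alpha)$ by definition. Otherwise $\lambda$ is singular or $\sigma(\alpha)>\lambda^2$, and then $\mu(\beta)=\lambda=\mu(\alpha)$. Now apply Theorem~\ref{Thm:Known}(b) and \eqref{Eq:Blocks}.
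\end{proof}

\section{A Bidual Assignment Detecting Copies of $C([0,\kappa])$}\label{Sec:Assignment}

From now on, $\kappa$ denotes an uncountable regular cardinal. Following \cite[Definition~3.1]{Candido}, a \emph{bidual assignment} associates with each Banach space $E$ a closed subspace of $E^{**}$ containing $E$, in such a way that second adjoints of operators respect these subspaces. We use the smallest assignment that contains Semadeni's functional
\[
e_\kappa=\one_{\{\kappa\}}\in\ell_\infty([0,\kappa])=C([0,\kappa])^{**}.
\]

\begin{definition}
For a Banach space $E$, let $\Omega_\kappa(E)$ be the norm closure in $E^{**}$ of
\[
\{T^{**}e_\kappa: T\text{ is an operator from }C([0,\kappa])\text{ to }E\}.
\]
Put $\D_\kappa(E)=\Omega_\kappa(E)/E$, $\D_\kappa^0(E)=E$, and $\D_\kappa^{n+1}(E)=\D_\kappa(\D_\kappa^n(E))$.
\end{definition}

The set above is a linear subspace, because $T\mapsto T^{**}e_\kappa$ is linear. It contains $E$, as the operators $f\mapsto f(\kappa)x$ show. The next statement is a special case of results in \cite[Section~3]{Candido}.

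\begin{proposition}\label{Prop:Functor}
The rule $\Omega_\kappa$ is a bidual assignment. The derivative $\D_\kappa$ preserves the relations $\sim$ and $\hr$, and commutes with finite direct sums up to isomorphism.
\end{proposition}
\begin{proof}
For $S:E\to F$ we have $S^{**}T^{**}e_\kappa=(ST)^{**}e_\kappa$, so $S^{**}(\Omega_\kappa(E))\subset\Omega_\kappa(F)$. Thus $S$ induces an operator $\D_\kappa(E)\to\D_\kappa(F)$, compatibly with sums and compositions. This handles isomorphisms and direct sums.

If $E\subset F$, $\Phi\in E^{**}=E^{\perp\perp}$ and $y\in F$, then
\[
\dist(y,E)=\sup\{|\varphi(y)|:\varphi\in B_{E^\perp}\}\leq\|\Phi-y\|.
\]
Hence $\dist(\Phi,E)\leq2\dist(\Phi,F)$, and the induced operator is an embedding.
\end{proof}

Given $T:C([0,\kappa])\to E$, write $\Phi=T^{**}e_\kappa$ and $u_\xi=T\one_{(\xi,\kappa]}$ for $\xi<\kappa$. Every $T^*\varphi\in\ell_1([0,\kappa])$ has countable support. By the regularity of $\kappa$, whenever $N\subset E^*$ and $|N|<\kappa$, there is $\xi_0<\kappa$ such that
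\begin{equation}\label{Eq:Eventually}
\varphi(u_\xi)=\Phi(\varphi)\qquad(\varphi\in N,\ \xi_0\leq\xi<\kappa).
\end{equation}

The following theorem identifies the spaces with trivial derivative. For operators from $C([0,\omega_1])$ to itself, a related characterization of the Loy--Willis ideal was obtained by Kania and Laustsen \cite[Theorem~1.2]{KL}.

\begin{theorem}\label{Thm:Dichotomy}
A Banach space $E$ satisfies $\D_\kappa(E)=\{0\}$ if and only if $C([0,\kappa])\not\hr E$.
\end{theorem}
\begin{proof}
Since $e_\kappa$ is not continuous, $\D_\kappa(C([0,\kappa]))\neq\{0\}$. So one implication follows from Proposition~\ref{Prop:Functor}. For the other, suppose that $\Phi=T^{**}e_\kappa$ satisfies $d=\dist(\Phi,E)>0$.

We claim that, for every subspace $F\subset E$ of density less than $\kappa$, there is a norm-one $\varphi\in F^\perp$ with $\Phi(\varphi)\geq d/2$. Let $V_\eta=\operatorname{conv}\{u_\xi:\eta\leq\xi<\kappa\}$, and fix a dense set $D\subset F$ with $|D|<\kappa$. Suppose that $\dist(V_\eta,F)<d/2$ for every $\eta<\kappa$. By regularity, a single $y\in D$ then satisfies $\dist(V_\eta,y)<d/2$ for unboundedly many $\eta$. By \eqref{Eq:Eventually}, this gives $\|\Phi-y\|\leq d/2$, which is impossible. Hence $\dist(V_\eta,F)\geq d/2$ for some $\eta$. Separating $V_\eta+F$ from the open ball of radius $d/2$, we get a norm-one $\varphi\in F^\perp$ with $\varphi\geq d/2$ on $V_\eta$. The claim follows from \eqref{Eq:Eventually}.

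Using the claim and \eqref{Eq:Eventually}, choose recursively norm-one functionals $\varphi_\xi$ and strictly increasing ordinals $c_\xi<\kappa$, for $\xi<\kappa$, such that
\[
\varphi_\xi(u_{c_\eta})=0\quad(\eta<\xi),\qquad
\varphi_\xi(u_\zeta)=\Phi(\varphi_\xi)\geq d/2\quad(c_\xi\leq\zeta<\kappa).
\]
For $g=\sum_{i=1}^k a_i\one_{(\xi_i,\kappa]}$ with $\xi_1<\dots<\xi_k<\kappa$, set $Sg=\sum_{i=1}^k a_iu_{c_{\xi_i}}$. Both $g$ and $\sum_i a_i\one_{(c_{\xi_i},\kappa]}$ have norm $\max_j|a_1+\dots+a_j|$, so $\|Sg\|\leq\|T\|\|g\|$. On the other hand, evaluating at the functionals $\varphi_{\xi_j}$ gives
\[
\|Sg\|\geq\frac d2\max_j|a_j+\dots+a_k|\geq\frac d4\|g\|.
\]
Such functions $g$ are dense in $\{g\in C([0,\kappa]):g(0)=0\}$, which is isometric to $C([0,\kappa])$. Hence $C([0,\kappa])\hr E$.
\end{proof}

\begin{remark}\label{Rem:Class}
The condition $C([0,\kappa])\not\hr E$ becomes weaker as $\kappa$ increases, and it holds whenever $E$ has density less than $\kappa$. For $\kappa=\omega_1$, it holds if $c_0(\omega_1)\not\hr E$. It also holds if $E$ has the Mazur property, that is, if every weak$^*$-sequentially continuous element of $E^{**}$ lies in $E$. Indeed, $T^{**}e_\kappa$ is weak$^*$-sequentially continuous by \eqref{Eq:Eventually}.
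\end{remark}

\section{Derivatives over Products of Ordinal Intervals}\label{Sec:Derivatives}

We now compute $\D_\kappa(C(K,X))$. The resulting formulas have the same shape as those of \cite[Sections~5 and~6]{Candido}; see also \cite{Korpalski}. The difference is that nothing is required of $X$ beyond $\D_\kappa(X)=\{0\}$.

\begin{lemma}\label{Lem:Small}
Let $K$ be a scattered compact space and let $\Phi\in\Omega_\kappa(C(K,E))$, regarded as a function $K\to E^{**}$. Then $\Phi$ takes its values in $\Omega_\kappa(E)$, and $\Phi|_A$ is norm continuous whenever $A\subset K$ and $|A|<\kappa$.
\end{lemma}
\begin{proof}
The first assertion follows by applying the second adjoints of the evaluation operators. For the second, we may assume that $\Phi=T^{**}e_\kappa$, because uniform limits preserve continuity. Choose $N\subset B_{E^*}$ with $|N|<\kappa$ that norms $\Phi(s)-\Phi(t)$ for all $s,t\in A$. By \eqref{Eq:Eventually}, some $u\in C(K,E)$ satisfies $\Phi(t)(\varphi)=\varphi(u(t))$ for all $t\in A$ and $\varphi\in N$. Therefore $\|\Phi(s)-\Phi(t)\|\leq\|u(s)-u(t)\|$ for $s,t\in A$.
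\end{proof}

\begin{corollary}\label{Cor:Stable}
If $X$ contains no copy of $C([0,\kappa])$, then the same is true of $C(H,X)$ for every scattered compact space $H$ with $|H|<\kappa$, and of $c_0(\Gamma,X)$ for every set $\Gamma$.
\end{corollary}
\begin{proof}
Lemma~\ref{Lem:Small} and Theorem~\ref{Thm:Dichotomy} give $\Omega_\kappa(C(H,X))=C(H,X)$. The same argument applies when $H$ is the one-point compactification of a discrete set $\Gamma$, since on such a space continuity on countable subsets implies continuity. Finally, $c_0(\Gamma,X)\subset C(H,X)$ for this $H$.
\end{proof}

Put $\Lambda_\kappa(\alpha)=\{t\leq\alpha:\cf t=\kappa\}$. Extending functions by zero, we define
\[
R_\alpha(E)=C([0,\alpha],E)+c_0(\Lambda_\kappa(\alpha),E)\subset\ell_\infty([0,\alpha],E).
\]
This is a topological direct sum. Indeed, if $f$ belongs to the first summand and $g$ to the second, then $f+g=f$ at all isolated points, so $\|f\|\leq\|f+g\|$.

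\begin{lemma}\label{Lem:OneFactor}
For every ordinal $\alpha$ and every Banach space $E$,
\[
\Omega_\kappa(C([0,\alpha],E))\subset R_\alpha(\Omega_\kappa(E)).
\]
\end{lemma}
\begin{proof}
It suffices to consider $\Phi=T^{**}e_\kappa$. By Lemma~\ref{Lem:Small}, $\Phi$ is $\Omega_\kappa(E)$-valued, and
\begin{equation}\label{Eq:Interlace}
\|\Phi(t_k)-\Phi(s_k)\|\to0\quad\text{whenever } s_1<t_1<s_2<t_2<\cdots,
\end{equation}
since the two sequences have the same limit. Let $t\leq\alpha$ be a limit ordinal.

If $\cf t<\kappa$, then $\Phi$ is continuous at $t$. Otherwise, for some $\varepsilon>0$, there would be a cofinal set of fewer than $\kappa$ points $s<t$ with $\|\Phi(s)-\Phi(t)\|>\varepsilon$, contrary to Lemma~\ref{Lem:Small}.

If $\cf t>\kappa$, then each of the continuous functions $u_\xi=T\one_{(\xi,\kappa]}$, $\xi<\kappa$, is constant near $t$. Hence they are all constant on a common interval $(s,t]$. By \eqref{Eq:Eventually}, so is $\Phi$.

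If $\cf t=\kappa$, then the left limit $\Phi(t-)$ exists in norm, because a failure of the Cauchy condition would contradict \eqref{Eq:Interlace}. Put $J(t)=\Phi(t)-\Phi(t-)$ at these points, and $J=0$ elsewhere.

Suppose that $\|J(t_k)\|>\varepsilon$ for a strictly increasing sequence $(t_k)$. We could then choose $s_k\in(t_{k-1},t_k)$ with $\|\Phi(t_k)-\Phi(s_k)\|>\varepsilon$, again contradicting \eqref{Eq:Interlace}. Thus $J\in c_0(\Lambda_\kappa(\alpha),\Omega_\kappa(E))$. In particular, $J$ has left limit zero at every limit ordinal, and therefore $\Phi-J$ is continuous.
\end{proof}

\begin{theorem}\label{Thm:Derivative}
Let $K=\prod_{i=1}^n[0,\alpha_i]$, where the $\alpha_i$ are arbitrary ordinals, and let $\Lambda_i=\Lambda_\kappa(\alpha_i)$. If $C([0,\kappa])\not\hr X$, then
\begin{equation}\label{Eq:First}
\D_\kappa(C(K,X))\sim\bigoplus_{\varnothing\neq A\subset\{1,\dots,n\}}
C\Big(\prod_{i\notin A}[0,\alpha_i],\,c_0\Big(\prod_{i\in A}\Lambda_i,X\Big)\Big).
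\end{equation}
Consequently,
\begin{equation}\label{Eq:Iterated}
\D_\kappa^n(C(K,X))\sim c_0(\Lambda_1\times\cdots\times\Lambda_n,X)^{n!}
\quad\text{and}\quad
\D_\kappa^{n+1}(C(K,X))=\{0\}.
\end{equation}
\end{theorem}
\begin{proof}
Since $\Omega_\kappa(X)=X$, repeated use of Lemma~\ref{Lem:OneFactor} gives
\[
\Omega_\kappa(C(K,X))\subset R_{\alpha_1}(R_{\alpha_2}(\cdots R_{\alpha_n}(X)\cdots))
=\bigoplus_{A\subset\{1,\dots,n\}}Z_A\subset\ell_\infty(K,X).
\]
Here $Z_A$ is obtained by choosing the summand $c_0(\Lambda_i,\cdot)$ for $i\in A$ and the summand $C([0,\alpha_i],\cdot)$ for $i\notin A$. Thus $Z_\varnothing=C(K,X)$, and the other spaces $Z_A$ are isometric to the summands in \eqref{Eq:First}. It remains to show that $Z_A\subset\Omega_\kappa(C(K,X))$ for $A\neq\varnothing$.

The space $Z_A$ is the closed linear span of the functions
\[
h(s)=\prod_{i\in A}\one_{\{t_i\}}(s_i)\prod_{i\notin A}g_i(s_i)\,x,
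\]
where $t_i\in\Lambda_i$, $g_i\in C([0,\alpha_i])$ and $x\in X$. For $i\in A$, fix a strictly increasing continuous sequence $(c^i_\xi)_{\xi\leq\kappa}$ with $c^i_\kappa=t_i$. Define $q_i(s)=\min\{\xi:s\leq c^i_\xi\}$ for $s\leq t_i$, and $q_i(s)=0$ for $s>t_i$. Then $q_i:[0,\alpha_i]\to[0,\kappa]$ is continuous and $q_i^{-1}(\kappa)=\{t_i\}$. The operator $T:C([0,\kappa])\to C(K,X)$ given by
\[
(Tf)(s)=f\big(\min_{i\in A}q_i(s_i)\big)\prod_{i\notin A}g_i(s_i)\,x
\]
satisfies $T^{**}e_\kappa=h$. This proves \eqref{Eq:First}.

We prove \eqref{Eq:Iterated} by induction on $n$, for all $X$ simultaneously. The case $n=0$ is Theorem~\ref{Thm:Dichotomy}. For $n\geq1$, Corollary~\ref{Cor:Stable} lets us apply the induction hypothesis to each summand of \eqref{Eq:First}. The summands with $|A|\geq2$ are annihilated by $\D_\kappa^{n-1}$. Each of the $n$ summands with $|A|=1$ contributes $(n-1)!$ copies of $c_0(\Lambda_1\times\cdots\times\Lambda_n,X)$. The next derivative vanishes by Corollary~\ref{Cor:Stable} and Theorem~\ref{Thm:Dichotomy}.
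\end{proof}

By using several cardinals in decreasing order, we can remove all the ordinal factors.

\begin{proposition}\label{Prop:Multiplicity}
Suppose that neither $X$ nor $Y$ contains a copy of $C([0,\kappa])$. Let $\ba$ and $\bb$ be tuples of the same length $n$ with $|\alpha_i|=|\beta_i|\geq\kappa$ for all $i$. If $C(K_{\ba},X)\sim C(K_{\bb},Y)$, then
\[
c_0(\mm(\ba),X)\sim c_0(\mm(\bb),Y).
\]
The same implication holds with $\hr$ in place of $\sim$.
\end{proposition}
\begin{proof}
We use induction on $n$, the case $n=0$ being trivial. Let $\lambda=|\alpha_1|$, and let $r$ be the number of entries of $\ba$ of cardinality $\lambda$. Write $\ba'=(\alpha_{r+1},\dots,\alpha_n)$, and define $\bb'$ similarly. If $\lambda$ is regular, let $\tau=\lambda$. Otherwise, choose a regular $\tau$ with $\kappa\leq\tau<\lambda$ and $\tau>|\alpha_i|$ for all $i>r$.

In both cases, $|\Lambda_\tau(\alpha)|=\mu(\alpha)$ whenever $|\alpha|=\lambda$. To see this, write $\alpha=\tau\alpha'+\delta$ with $\delta<\tau$. Then
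\[
\{\tau(\eta+1):\eta<\alpha'\}\subset\Lambda_\tau(\alpha)\subset\{\tau\eta:0<\eta\leq\alpha'\},
\]
so $|\Lambda_\tau(\alpha)|=|\alpha'|$. This is $\mu(\alpha)$ by definition if $\tau=\lambda$, and it is $\lambda=\mu(\alpha)$ if $\tau<\lambda$.

By Corollary~\ref{Cor:Stable}, $C(K_{\ba'},X)$ contains no copy of $C([0,\tau])$. Applying \eqref{Eq:Iterated} to the first $r$ factors, we obtain
\[
\D_\tau^r(C(K_{\ba},X))\sim C(K_{\ba'},X_1),
\qquad X_1=c_0\big(r!\,\mu(\alpha_1)\cdots\mu(\alpha_r),X\big).
\]
In the same way, $\D_\tau^r(C(K_{\bb},Y))\sim C(K_{\bb'},Y_1)$. By Proposition~\ref{Prop:Functor} and Corollary~\ref{Cor:Stable}, the induction hypothesis applies to $\ba',\bb',X_1,Y_1$. Since $c_0(\mm(\ba'),X_1)=c_0(\mm(\ba),X)$, and likewise for $\bb$, the proof is complete.
\end{proof}

\begin{remark}\label{Rem:Blind}
By \eqref{Eq:First} and Lemma~\ref{Lem:Normal}, the $\D_{\omega_1}$-derivatives of
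\[
C([0,\omega_1^\omega]\times[0,\omega_1])\qquad\text{and}\qquad C([0,\omega_1^\omega]^2)
\]
are both isomorphic to $C([0,\omega_1^\omega])$. Their derivatives for larger $\kappa$ vanish. Nevertheless, the two spaces are not isomorphic, as the next section shows.
\end{remark}

\section{Embeddings and Decompositions of Cubes}\label{Sec:Cubes}

\subsection{A nonembedding theorem}

The next proof averages nested functions along Cantor--Bendixson derivatives. This technique goes back to \cite{BP} and is familiar from computations of the Szlenk index; see \cite{Causey}. Here we run it on $r$-dimensional boxes, with \eqref{Eq:Iterated} taking the place of weak convergence.

\begin{theorem}\label{Thm:Cube}
Suppose that $C([0,\kappa])\not\hr Y$. Let $r\geq1$ and $\sigma=\kappa^{\omega^\zeta}$, and let $L=\prod_{j=1}^m[0,\beta_j]$. If fewer than $r$ of the ordinals $\beta_j$ are at least $\sigma$, then
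\[
C([0,\sigma]^r)\not\hr C(L,Y).
\]
\end{theorem}
\begin{proof}
Write $L=L_0\times M$, where $M$ is the product of the factors with $\beta_j<\sigma$. Put $Z=C(L_0,Y)$, so that $C(L,Y)=C(M,Z)$.

Let $H\subset M$ be closed with $|H|<\kappa$. Since $L_0$ has fewer than $r$ factors, Corollary~\ref{Cor:Stable} and \eqref{Eq:Iterated} show that $\D_\kappa^r$ annihilates $C(H,Z)=C(L_0,C(H,Y))$. On the other hand, $\D_\kappa^r(C([0,\kappa]^r))\sim\mathbb R^{r!}$. Therefore
\begin{equation}\label{Eq:Base}
C([0,\kappa]^r)\not\hr C(H,Z)\qquad(H\subset M\text{ closed},\ |H|<\kappa).
\end{equation}
If $\zeta=0$, then $|M|<\kappa$ and we are done. So let $\zeta>0$, and fix an operator $T:C([0,\sigma]^r)\to C(M,Z)$ with $\|T\|\leq1$. We show that $T$ is not bounded below.

For an ordinal $\rho\geq1$, a \emph{$\rho$-box} is a subset of $[0,\sigma]^r$ of the form $\prod_{i=1}^r(a_i,a_i+\rho]$. Boxes are clopen. Call a closed set $H\subset M$ \emph{$(\theta,\varepsilon)$-negligible} if, for every $\rho\geq1$ and every $\rho\theta$-box $B$, there is $f\in C([0,\sigma]^r)$ such that
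\begin{itemize}
\item $\|f\|=1$ and $f$ vanishes outside $B$;
\item $f=1$ on some $\rho$-box;
\item $\|(Tf)(t)\|<\varepsilon$ for all $t\in H$.
\end{itemize}
This property persists when $\theta$ is increased.

\medskip
\noindent\emph{\textbf{Step 1}. If $H\subset M$ is closed and $H^{(\kappa)}=\varnothing$, then $H$ is $(\kappa,\varepsilon)$-negligible for every $\varepsilon>0$.}

By \ref{C1} and \ref{C2}, there is $\xi<\kappa$ such that every coordinate projection of $H$ has empty $\xi$th derivative. A compact set of ordinals of cardinality at least $\kappa$ contains a copy of $[0,\kappa]$, whose $\xi$th derivative is nonempty. Hence all these projections have cardinality less than $\kappa$, and so does $H$.

Let $B=\prod_i(a_i,a_i+\rho\kappa]$. Define a continuous surjection $q:B\to[1,\kappa]^r$ by
\[
q(s)_i=\min\{\xi:s_i\leq a_i+\rho\xi\}.
\]
For $g\in C([1,\kappa]^r)$, let $Jg$ be $g\circ q$ extended by zero. Then $J$ is a linear isometric embedding. By \eqref{Eq:Base}, the operator $g\mapsto(TJg)|_H$ is not bounded below. Locally constant functions are dense, so there is a locally constant $g$ with $\|g\|=1$ and $\|(TJg)|_H\|<\varepsilon$. Such a function attains its norm at an isolated point $(\xi_1+1,\dots,\xi_r+1)$. After a change of sign, its value there is $1$. Then $f=Jg$ equals $1$ on the $\rho$-box $\prod_i(a_i+\rho\xi_i,a_i+\rho\xi_i+\rho]$, as required.

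\medskip
\noindent\emph{\textbf{Step 2}. For every ordinal $\eta$, integer $k\geq1$ and $\varepsilon>0$, there is an integer $N\geq1$ such that every closed $H\subset M$ with $H^{(\kappa\omega^\eta k)}=\varnothing$ is $(\kappa^{\omega^\eta N},\varepsilon)$-negligible.}

We use induction on $\eta$ and, for fixed $\eta$, induction on $k$. For $k=1$ we can take $N=1$. When $\eta=0$, this is Step~1. When $\eta>0$, \ref{C1} gives $H^{(\kappa\omega^{\eta'}k')}=\varnothing$ for some $\eta'<\eta$ and some integer $k'\geq1$. Then $H$ is $(\kappa^{\omega^{\eta'}N'},\varepsilon)$-negligible for some integer $N'$, and $\omega^{\eta'}N'<\omega^\eta$.

To pass from $k$ to $k+1$, put $h=\kappa\omega^\eta$. Let $N$ correspond to $(\eta,k,\varepsilon/2)$, set $\theta=\kappa^{\omega^\eta N}$, and fix an integer $p\geq2/\varepsilon$. We show that every closed $H$ with $H^{(h(k+1))}=\varnothing$ is $(\theta^p,\varepsilon)$-negligible. This suffices, because $\theta^p=\kappa^{\omega^\eta Np}$.

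Let $B_0$ be a $\rho\theta^p$-box, and put $G_0=H^{(h)}$, so that $G_0^{(hk)}=\varnothing$. Suppose that $1\leq j\leq p$ and that we have constructed a $\rho\theta^{p-j+1}$-box $B_{j-1}$ and pairwise disjoint closed sets $G_0,\dots,G_{j-1}\subset H$, each with empty $hk$th derivative. Their union also has empty $hk$th derivative, so it is $(\theta,\varepsilon/2)$-negligible. Hence there is a norm-one function $f_j$ that vanishes outside $B_{j-1}$, equals $1$ on a $\rho\theta^{p-j}$-box $B_j\subset B_{j-1}$, and satisfies $\|(Tf_j)(t)\|<\varepsilon/2$ on $G_0\cup\dots\cup G_{j-1}$. Set
\[
G_j=\{t\in H:\|(Tf_j)(t)\|\geq\varepsilon/2\}.
\]
This closed set is disjoint from $G_0,\dots,G_{j-1}$. In particular, $G_j^{(h)}\subset G_j\cap H^{(h)}=\varnothing$, and the construction continues.

The function $f=\frac1p\sum_{j=1}^pf_j$ has norm one, vanishes outside $B_0$, and equals $1$ on the $\rho$-box $B_p$. Each $t\in H$ belongs to at most one of $G_1,\dots,G_p$. Thus $\|(Tf)(t)\|<1/p+\varepsilon/2\leq\varepsilon$.

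\medskip
\noindent\emph{\textbf{Step 3}. Conclusion.}

There are $\eta<\zeta$ and an integer $l\geq1$ such that every factor $[0,\beta_j]$ of $M$ satisfies $\beta_j\leq\kappa^{\omega^\eta l}=\omega^{\kappa\omega^\eta l}$. Since $\kappa\omega^\eta=\omega^{\kappa+\eta}$ is a power of $\omega$, \ref{C3} gives $M^{(\kappa\omega^\eta(lm+1))}=\varnothing$. Let $\varepsilon>0$. By Step~2, $M$ is $(\theta,\varepsilon)$-negligible for some $\theta=\kappa^{\omega^\eta N}<\sigma$. Taking $\rho=1$ and $B=(0,\theta]^r$, we obtain $f$ with $\|f\|=1$ and $\|Tf\|\leq\varepsilon$.
\end{proof}

\begin{corollary}\label{Cor:Domination}
Suppose that $C([0,\kappa])\not\hr Y$. Let $\ba$ and $\bb$ be tuples of lengths $n$ and $m$ whose entries are at least $\kappa$. If $C(K_{\ba})\hr C(K_{\bb},Y)$, then $n\leq m$ and $\alpha_i^\omega\leq\beta_i^\omega$ for all $i\leq n$.
\end{corollary}
\begin{proof}
Let $1\leq r\leq n$. The ordinal $\sigma=\sigma(\alpha_r)$ has the form $\kappa^{\omega^\zeta}$, and $C([0,\sigma]^r)\hr C(K_{\ba})$. By Theorem~\ref{Thm:Cube}, at least $r$ entries of $\bb$ are at least $\sigma$. Thus $r\leq m$ and $\beta_r^\omega\geq\sigma^\omega=\alpha_r^\omega$.
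\end{proof}

\subsection{Decomposition into simplices}

For an ordinal $\sigma$ and an integer $r\geq1$, let
\[
\Sigma_r(\sigma)=\{s\in[0,\sigma]^r:s_1\leq\dots\leq s_r\}.
\]

\begin{proposition}\label{Prop:Simplex}
If $\sigma$ is infinite, then $C([0,\sigma]^r)\sim C(\Sigma_r(\sigma))^{r!}$.
\end{proposition}
\begin{proof}
Write $\Sigma_k=\Sigma_k(\sigma)$. By induction on $r$, it suffices to prove that
\begin{equation}\label{Eq:Simplex}
C(\Sigma_k\times[0,\sigma])\sim C(\Sigma_{k+1})^{k+1}\qquad(k\geq1).
\end{equation}
With the conventions $s_0=0$ and $s_{k+1}=\sigma$, define closed subsets of $\Sigma_k\times[0,\sigma]$ by
\[
P_j=\{(s,t):s_j\leq t\leq s_{j+1}\},\qquad Q_j=\{(s,t):t\leq s_{j+1}\}\qquad(0\leq j\leq k).
\]
Each $P_j$ is homeomorphic to $\Sigma_{k+1}$. Also, $Q_0=P_0$ and $Q_k=\Sigma_k\times[0,\sigma]$.

Let $1\leq j\leq k$. Then $Q_j=Q_{j-1}\cup P_j$, and $F_j=Q_{j-1}\cap P_j=\{(s,t):t=s_j\}$ is homeomorphic to $\Sigma_k$. The map $(s,t)\mapsto(s,\min\{t,s_j\})$ retracts $Q_j$ onto $Q_{j-1}$ and $P_j$ onto $F_j$. Moreover, restriction to $P_j$ identifies $\{f\in C(Q_j):f|_{Q_{j-1}}=0\}$ with $N_j=\{f\in C(P_j):f|_{F_j}=0\}$. Hence $C(Q_j)\sim C(Q_{j-1})\oplus N_j$ and $C(P_j)\sim C(F_j)\oplus N_j$, which gives
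\[
C(Q_j)\oplus C(\Sigma_k)\sim C(Q_{j-1})\oplus C(\Sigma_{k+1}).
\]
Combining these relations for $j=1,\dots,k$, we get
\[
C(\Sigma_k\times[0,\sigma])\oplus C(\Sigma_k)^k\sim C(\Sigma_{k+1})^{k+1}.
\]
Adding $k$ isolated points to $[0,\sigma]$ does not change its homeomorphism type. So the left-hand side is isomorphic to $C(\Sigma_k\times[0,\sigma])$, and \eqref{Eq:Simplex} follows.
\end{proof}

\begin{corollary}\label{Cor:NormalForm}
For every tuple $\ba$ there is a compact space $P$, depending only on $(\alpha_1^\omega,\dots,\alpha_n^\omega)$, such that
\[
C(K_{\ba},X)\sim C\big(P,c_0(\mm(\ba),X)\big)
\]
for every Banach space $X$.
\end{corollary}
\begin{proof}
Let $\sigma_1,\dots,\sigma_k$ be the distinct ordinals among the $\sigma(\alpha_i)$, and let $d_1,\dots,d_k$ be their multiplicities. Put $P=\prod_j\Sigma_{d_j}(\sigma_j)$. Lemma~\ref{Lem:Normal} and Proposition~\ref{Prop:Simplex} give the assertion with $d_1!\cdots d_k!\,\mu(\ba)$ in place of $\mm(\ba)$. These two cardinals are equal. This is clear if $\mu(\ba)$ is infinite. If it is finite, then $\sigma(\alpha_i)=|\alpha_i|$ for every $i$, so the $d_j$ are the numbers occurring in the definition of $\mm(\ba)$.
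\end{proof}

\section{Applications}\label{Sec:Applications}

We can now prove the main theorem.

\begin{theorem}\label{Thm:Main}
Let $\kappa$ be an uncountable regular cardinal, and let $X$ and $Y$ be nonzero Banach spaces containing no copy of $C([0,\kappa])$. Let $\alpha_1\geq\dots\geq\alpha_n\geq\kappa$ and $\beta_1\geq\dots\geq\beta_m\geq\kappa$ be ordinals. Then $C(K_{\ba},X)\sim C(K_{\bb},Y)$ if and only if both of the following conditions hold:
\begin{enumerate}[label=\textnormal{(\alph*)}]
\item $n=m$ and $\alpha_i^\omega=\beta_i^\omega$ for all $i\leq n$;
\item $c_0(\mm(\ba),X)\sim c_0(\mm(\bb),Y)$.
\end{enumerate}
\end{theorem}
\begin{proof}
The conditions are sufficient by Corollary~\ref{Cor:NormalForm}. Conversely, suppose that the spaces are isomorphic. Since $X$ and $Y$ are nonzero, we have $C(K_{\ba})\hr C(K_{\bb},Y)$ and $C(K_{\bb})\hr C(K_{\ba},X)$. Corollary~\ref{Cor:Domination} gives (a). In particular, $|\alpha_i|=|\beta_i|$ for all $i$, and Proposition~\ref{Prop:Multiplicity} gives (b).
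\end{proof}

\begin{remark}
The hypothesis on $X$ and $Y$ cannot be dropped. For $X=Y=C([0,\kappa]^{\mathbb N})$, the spaces $C([0,\kappa],X)$ and $C([0,\kappa]^2,Y)$ are isometric. In Corollary~\ref{Cor:Domination} the hypothesis is even necessary: if $C([0,\kappa])\hr Y$, then $C([0,\kappa]^2)\hr C([0,\kappa],Y)$.

The factorials in $\mm(\ba)$ cannot be dropped either. For $X$ and $Y$ as in the theorem,
\[
C([0,\kappa]^n,X)\sim C([0,\kappa]^n,Y)\quad\text{if and only if}\quad X^{n!}\sim Y^{n!}.
\]
Let $G$ be the separable space of Gowers \cite{Gowers}, which satisfies $G\sim G^3$ and $G\not\sim G^2$. Since $G^2\sim G^8$, we obtain
\[
C([0,\omega_1],G)\not\sim C([0,\omega_12],G),\quad\text{but}\quad
C([0,\omega_1]^2,G)\sim C([0,\omega_12]^2,G).
\]
\end{remark}

We next treat scalar-valued functions. The product of finitely many countable ordinal intervals is homeomorphic to a countable ordinal interval, by the Mazurkiewicz--Sierpi\'nski theorem \cite[Theorem~8.6.10]{Se}. Hence every finite product of ordinal intervals is homeomorphic to $K_{\ba}\times[0,\gamma]$ for some tuple $\ba$ and some $\gamma<\omega_1$.

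\begin{lemma}\label{Lem:Countable}
Let $\mu,\nu\geq1$ be cardinals and let $\gamma,\delta<\omega_1$. Then $c_0(\mu,C([0,\gamma]))\hr c_0(\nu,C([0,\delta]))$ if and only if
\[
\mu\,|\gamma+1|\leq\nu\,|\delta+1|\quad\text{and}\quad(\gamma+\omega)^\omega\leq(\delta+\omega)^\omega.
\]
The two spaces are isomorphic if and only if both inequalities are equalities.
\end{lemma}
\begin{proof}
The cardinal $\mu|\gamma+1|$ is the dimension of the first space when it is finite, and its density otherwise. When it is infinite, \eqref{Eq:Blocks} and Theorem~\ref{Thm:Known}(a) show that this space is isomorphic to $c_0(\mu|\gamma+1|,C([0,\gamma+\omega]))$. Together with Theorem~\ref{Thm:Known}(a), these observations give both sufficiency statements and the necessity of the first inequality.

If the embedding exists, then, by separability,
\[
C([0,\gamma])\hr c_0(\omega,C([0,\delta+\omega]))\sim C([0,\delta+\omega]).
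\]
Theorem~\ref{Thm:Known}(a) yields $\gamma<(\delta+\omega)^\omega$, which implies the second inequality. For isomorphic spaces, apply this in both directions.
\end{proof}

\begin{corollary}\label{Cor:Scalar}
Let $\ba$ and $\bb$ be tuples of lengths $n$ and $m$, and let $\gamma,\delta<\omega_1$. Then $C(K_{\ba}\times[0,\gamma])\sim C(K_{\bb}\times[0,\delta])$ if and only if $n=m$, $\alpha_i^\omega=\beta_i^\omega$ for all $i$,
\[
\mu(\ba)\,|\gamma+1|=\mu(\bb)\,|\delta+1|,\quad\text{and}\quad(\gamma+\omega)^\omega=(\delta+\omega)^\omega.
\]
In particular, $C(K_{\ba})\sim C(K_{\bb})$ if and only if $n=m$, $\alpha_i^\omega=\beta_i^\omega$ for all $i$, and $\mu(\ba)=\mu(\bb)$.
\end{corollary}
\begin{proof}
Apply Theorem~\ref{Thm:Main} with $\kappa=\omega_1$, $X=C([0,\gamma])$ and $Y=C([0,\delta])$, and then apply Lemma~\ref{Lem:Countable}. Under condition (a) of the theorem, $\mm(\ba)$ and $\mm(\bb)$ contain the same finite factor $r_1!\cdots r_k!$, which can be cancelled.
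\end{proof}

The same tools determine the embeddings between these spaces.

\begin{theorem}\label{Thm:Embedding}
Let $\ba$ and $\bb$ be tuples of lengths $n$ and $m$, and let $\gamma,\delta<\omega_1$. For $j\leq m$, put $\nu_j=\mu(\beta_j)$ if $j\leq n$ and $|\alpha_j|=|\beta_j|$, and $\nu_j=|\beta_j|$ otherwise. Let $\nu=\nu_1\cdots\nu_m$. Then $C(K_{\ba}\times[0,\gamma])\hr C(K_{\bb}\times[0,\delta])$ if and only if the following conditions hold:
\begin{enumerate}[label=\textnormal{(\alph*)}]
\item $n\leq m$ and $\alpha_i^\omega\leq\beta_i^\omega$ for all $i\leq n$;
\item $\mu(\ba)\,|\gamma+1|\leq\nu\,|\delta+1|$;
\item if $n=m$, then $(\gamma+\omega)^\omega\leq(\delta+\omega)^\omega$.
\end{enumerate}
Consequently, two such spaces that embed into each other are isomorphic.
\end{theorem}
\begin{proof}
Suppose that the embedding exists. Corollary~\ref{Cor:Domination} gives (a). If $n=m$, then applying $\D_{\omega_1}^n$ and \eqref{Eq:Iterated} embeds $C([0,\gamma])$ into some $c_0(\Gamma,C([0,\delta]))$. So (c) follows from Lemma~\ref{Lem:Countable}.

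If $n=m$ and $|\alpha_i|=|\beta_i|$ for all $i$, then (b) follows from Proposition~\ref{Prop:Multiplicity} and Lemma~\ref{Lem:Countable}. Otherwise, let $j\leq m$ be least such that $j>n$ or $|\alpha_j|<|\beta_j|$. Put $\lambda=|\beta_j|=\nu_j$, and let $q$ be the number of entries of $\bb$ of cardinality greater than $\lambda$. Since $q<j$, we have $|\alpha_i|=|\beta_i|\geq\lambda^+$ for $i\leq q$. All the remaining entries of both tuples have cardinality at most $\lambda$. Thus
\[
X=C\Big(\prod_{i>q}[0,\alpha_i]\times[0,\gamma]\Big)\quad\text{and}\quad
Y=C\Big(\prod_{i>q}[0,\beta_i]\times[0,\delta]\Big)
\]
have density at most $\lambda$. Apply Proposition~\ref{Prop:Multiplicity} with $\kappa=\lambda^+$ to the first $q$ entries, and compare densities. This gives
\[
\mu(\alpha_1)\cdots\mu(\alpha_q)\leq\nu_1\cdots\nu_q\,\lambda\leq\nu.
\]
The remaining factors on the left of (b) are at most $\lambda$, and $\omega<\lambda\leq\nu$. Hence (b) holds.

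Conversely, assume (a)--(c), and let $\bs=(\sigma(\alpha_1),\dots,\sigma(\alpha_n))$. By Lemma~\ref{Lem:Normal},
\[
C(K_{\ba}\times[0,\gamma])\sim C\big(K_{\bs},c_0(\mu(\ba),C([0,\gamma]))\big).
\]
For every ordinal $\theta<|\beta_j|$, the interval $[0,\beta_j]$ contains $|\beta_j|$ pairwise disjoint clopen copies of $[0,\theta]$. Therefore
\begin{equation}\label{Eq:Copies}
c_0(|\beta_j|,C([0,\theta]))\hr C([0,\beta_j])\qquad(\theta<|\beta_j|).
\end{equation}
It follows that $c_0(\nu_j,C([0,\sigma(\alpha_j)]))\hr C([0,\beta_j])$ for every $j\leq n$: use Lemma~\ref{Lem:Normal} and (a) if $|\alpha_j|=|\beta_j|$, and use \eqref{Eq:Copies} otherwise.

If $n=m$, then $C(K_{\bb}\times[0,\delta])$ therefore contains a copy of $C(K_{\bs},c_0(\nu,C([0,\delta])))$, and Lemma~\ref{Lem:Countable} completes the proof. If $n<m$, apply \eqref{Eq:Copies} with $\theta=0$ for $n<j<m$, and with $\theta=\gamma$ for $j=m$. Then $C(K_{\bb})$ contains a copy of $C(K_{\bs},c_0(\nu,C([0,\gamma])))$. In this case $\nu$ is uncountable, so (b) gives $\mu(\ba)\leq\nu$, and the embedding follows.

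The last assertion follows by comparing (a)--(c) with Corollary~\ref{Cor:Scalar}.
\end{proof}

We return to vector-valued functions. When $X=Y$ contains no copy of $c_0(\omega_1)$, condition (b) of Theorem~\ref{Thm:Main} simplifies, by the following standard consequence of Rosenthal's theorem.

\begin{lemma}\label{Lem:Rosenthal}
Let $X$ be a nonzero Banach space with $c_0(\omega_1)\not\hr X$. If $1\leq\mu<\nu$ are cardinals and $c_0(\mu,X)\sim c_0(\nu,X)$, then $\nu\leq\omega$.
\end{lemma}
\begin{proof}
There is an embedding $T:c_0(\nu)\to c_0(\mu,X)$. For each $\xi<\nu$, choose $j<\mu$ and an integer $k\geq1$ with $\|(Te_\xi)(j)\|>1/k$. If $\nu$ is uncountable, then some pair $(j,k)$ is chosen for uncountably many $\xi$. Theorem~\ref{Thm:Known}(c) then gives $c_0(\omega_1)\hr X$.
\end{proof}

The next corollary contains \cite[Theorem~6.11]{Candido}.

\begin{corollary}\label{Cor:Rigid}
Suppose that $c_0(\omega_1)\not\hr X$ and that the spaces $X^p$, $p\geq1$, are pairwise non-isomorphic. Then, for all tuples $\ba$ and $\bb$,
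\[
C(K_{\ba},X)\sim C(K_{\bb},X)\quad\text{if and only if}\quad C(K_{\ba})\sim C(K_{\bb}).
\]
In particular, \eqref{Eq:Powers} holds for all uncountable $\alpha,\beta$ and all $n\geq1$.
\end{corollary}
\begin{proof}
If $X^p\sim c_0(\omega,X)$ for an integer $p$, then $X^p\sim X^{2p}$, which is excluded. By Lemma~\ref{Lem:Rosenthal}, the spaces $c_0(\mu,X)$, $\mu\geq1$, are therefore pairwise non-isomorphic. So Theorem~\ref{Thm:Main} gives the same criterion for $X$ as for $\mathbb R$. For the last assertion, note that $n!\,\mu(\alpha)^n=n!\,\mu(\beta)^n$ if and only if $\mu(\alpha)=\mu(\beta)$.
\end{proof}

Our last application concerns spaces $\mathcal K(E,F)$ of compact operators. Alspach and Galego \cite[Theorem~5.2]{AG} proved the following statement when $|\theta|$ is below the least real-valued measurable cardinal. They used that restriction to secure the Mazur property, and asked whether it can be removed.

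\begin{corollary}\label{Cor:AG}
Let $1<p\leq q<\infty$, and let $\theta,\xi,\eta$ be infinite ordinals. Then
\[
\mathcal K\big(C([0,\theta],\ell_p),C([0,\xi],\ell_q)\big)\sim
\mathcal K\big(C([0,\theta],\ell_p),C([0,\eta],\ell_q)\big)
\]
if and only if either $C([0,\xi])\sim C([0,\eta])$, or there are an uncountable regular cardinal $\lambda$ and positive integers $k,l$ with $C([0,\xi])\sim C([0,\lambda k])$ and $C([0,\eta])\sim C([0,\lambda l])$.
\end{corollary}
\begin{proof}
Put $X_\Gamma=\ell_1(\Gamma,\ell_{p'})\widehat\otimes_\varepsilon\ell_q$, where $1/p+1/p'=1$, and let $X=X_{|\theta|}$. Clearly $X\sim X^2$. The following facts are proved in \cite{AG} without any restriction on $\theta$:
\begin{itemize}
\item the two spaces in the statement are isomorphic to $C([0,\xi],X)$ and $C([0,\eta],X)$ (Section~2);
\item $c_0(\omega_1)\not\hr X$ (Proposition~4.1 and the proof of Corollary~4.2);
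\item $c_0(\omega,X)\not\hr X$ (Corollary~3.4).
\end{itemize}
By Lemma~\ref{Lem:Rosenthal}, for cardinals $\mu,\nu\geq1$ we have $c_0(\mu,X)\sim c_0(\nu,X)$ exactly when $\mu=\nu$ or both are finite. If $\xi$ and $\eta$ are uncountable, the assertion now follows from Theorems~\ref{Thm:Main} and~\ref{Thm:Known}(b). If exactly one of them is countable, both conditions fail, by Corollary~\ref{Cor:Stable}.

Finally, let $\xi$ and $\eta$ be countable. Only necessity requires proof. Each separable subspace of $C([0,\xi],X)$ lies in the separable subspace $C([0,\xi],X_\Gamma)$ for some countable $\Gamma\subset|\theta|$, and likewise for $\eta$. Given an isomorphism $U:C([0,\xi],X)\to C([0,\eta],X)$, apply this observation alternately to $U$ and $U^{-1}$, countably many times. We obtain a countably infinite $\Gamma$ such that $U$ maps $C([0,\xi],X_\Gamma)$ onto $C([0,\eta],X_\Gamma)$. The assertion thus reduces to the case $\theta=\omega$, which is contained in \cite[Theorem~5.2]{AG}.
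\end{proof}

Spaces such as $\ell_\infty(\omega_1)$ contain $C([0,\omega_1])$, although not as a complemented subspace. Theorem~\ref{Thm:Main} covers them only for sufficiently large ordinals, and we do not know the answer to the following question.

\begin{problem}
Does Theorem~\ref{Thm:Main} remain true if $X$ and $Y$ are only assumed to contain no complemented copy of $C([0,\kappa])$?
\end{problem}

\begin{thebibliography}{99}

\bibitem{AG}
D. E. Alspach and E. M. Galego,
\emph{A complete classification of the spaces of compact operators on $C([1,\alpha],\ell_p)$ spaces, $1<p<\infty$},
arXiv:1401.1857, 2014.

\bibitem{BP}
C. Bessaga and A. Pe{\l}czy\'nski,
\emph{Spaces of continuous functions IV},
Studia Math. \textbf{19} (1960), 53--62.

\bibitem{CandidoSquares}
L. Candido,
\emph{On the Semadeni derivative of Banach spaces $C(K,X)$},
Studia Math. \textbf{266} (2022), no.~2, 225--240.

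\bibitem{Candido}
L. Candido,
\emph{Derivatives of tensor products and applications to spaces $C(K^n,X)$},
arXiv:2606.10831, 2026.

\bibitem{Causey}
R. M. Causey,
\emph{Szlenk and $w^*$-dentability indices of $C(K)$},
arXiv:1605.01969, 2016.

\bibitem{Galego}
E. M. Galego,
\emph{An isomorphic classification of $C(\mathbf 2^{\mathfrak m}\times[0,\alpha])$ spaces},
Bull. Polish Acad. Sci. Math. \textbf{57} (2009), 279--287.

\bibitem{Gowers}
W. T. Gowers,
\emph{A solution to the Schroeder--Bernstein problem for Banach spaces},
Bull. London Math. Soc. \textbf{28} (1996), 297--304.

\bibitem{GO}
S. P. Gul'ko and A. V. Os'kin,
\emph{Isomorphic classification of spaces of continuous functions on totally ordered bicompacta},
Funct. Anal. Appl. \textbf{9} (1975), no.~1, 56--57.

\bibitem{KL}
T. Kania and N. J. Laustsen,
\emph{Uniqueness of the maximal ideal of the Banach algebra of bounded operators on $C([0,\omega_1])$},
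J. Funct. Anal. \textbf{262} (2012), 4831--4850.

\bibitem{Kislyakov}
S. V. Kislyakov,
\emph{Classification of spaces of continuous functions of ordinals},
Siberian Math. J. \textbf{16} (1975), no.~2, 226--231.

\bibitem{Korpalski}
M. Korpalski,
\emph{Semadeni--Pe{\l}czy\'nski derivative and Banach spaces of continuous functions on nonmetrizable cubes},
arXiv:2502.16981, 2025.

\bibitem{Rosenthal}
H. P. Rosenthal,
\emph{On relatively disjoint families of measures, with some applications to Banach space theory},
Studia Math. \textbf{37} (1970), 13--36.

\bibitem{Ryan}
R. A. Ryan,
\emph{Introduction to Tensor Products of Banach Spaces},
Springer, London, 2002.

\bibitem{Se2}
Z. Semadeni,
\emph{Banach spaces non-isomorphic to their Cartesian squares II},
Bull. Polish Acad. Sci. Math. \textbf{8} (1960), 81--84.

\bibitem{Se}
Z. Semadeni,
\emph{Banach Spaces of Continuous Functions, Vol.~I},
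PWN, Warsaw, 1971.

\end{thebibliography}
\end{document}
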